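\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\allowdisplaybreaks

\newcommand{\rn}{{\mathbb R}^n}
\newcommand{\rnn}{{\mathbb R}^{n+1}_+}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\ls}{\lesssim}
\newcommand{\com}{\complement}
\newcommand{\at}{{\rm at}}
\newcommand{\cf}{{\mathcal F}_w}
\newcommand{\ck}{{\mathcal K}}
\newcommand{\rz}{{\mathcal R}}
\newcommand{\sob}{{\mathcal H}^1_0(w)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Riesz Transforms and Hardy Spaces of Degenerate Elliptic
Operators: A Short Proof and a Correction
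\footnotetext{2020 {\it Mathematics Subject Classification}.
Primary 42B30; Secondary 42B35, 35J70.
\endgraf {\it Key words and phrases}. degenerate elliptic operator,
Hardy space, Riesz transform, Lipschitz truncation, doubling exponent.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13.8cm}
{\small{\bf Abstract}\quad
Let $L_w:=-w^{-1}\dv(A\nabla)$ be a degenerate elliptic operator with
$w\in A_q(\rn)$, $q\in[1,2]$, and suppose that $tL_we^{-tL_w}$ has weighted
$L^r-L^2$ full off-diagonal bounds. Yang and Zhang stated that the Riesz
transform characterizes $H^p_{L_w}(\rn)$ whenever
$q(\frac1r+\frac{q-1}2+\frac1n)^{-1}<p\le1$. This article gives a short proof
that, under these hypotheses, the characterization holds if and only if
$p>d_w/(n+1)$, where $d_w$ is the doubling exponent of $w$. This condition is
automatic when $q=1$ or $r\ge\frac{2n}{2n-1}$, but not in general: the original
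statement is false for $w(x)=|x|$ and $p=1$. One of the two inequalities is
proved on the whole stated range, and so are both when the Riesz transform is
measured in an atomic quasi-norm.}
\end{minipage}
\end{center}

\section{Introduction}\label{s1}

Riesz transforms have been used to describe real Hardy spaces since the work of
Stein and Weiss \cite{SW60} and of Fefferman and Stein \cite{FS72}. If the
Laplacian is replaced by an elliptic operator with rough coefficients, the Hardy
space has to be adapted to the operator \cite{HM09}. Hofmann, Mayboroda and
McIntosh \cite{HMM11} showed that, for a range of $p$, the adapted space is
again described by the corresponding Riesz transform. For later treatments and
extensions, see \cite{AE23,LYYY22}.

We are concerned with operators whose ellipticity degenerates, as in
\cite{FKS82}. Let $n\ge2$, $w\in A_2(\rn)$ and $L^p(w):=L^p(\rn,w\,dx)$. Let $A$
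be a measurable complex $n\times n$ matrix such that, for some
$0<\lambda\le\Lambda$, almost every $x$ and all $\xi,\eta\in\mathbb C^n$,
\[
|\langle A(x)\xi,\eta\rangle|\le\Lambda w(x)|\xi||\eta|,\qquad
\Re\langle A(x)\xi,\xi\rangle\ge\lambda w(x)|\xi|^2 .
\]
Write $\sob$ for the completion of $C_c^\infty(\rn)$ under
$\|f\|_{L^2(w)}+\|\nabla f\|_{L^2(w)}$. The form
$\int A\nabla f\cdot\overline{\nabla g}\,dx$ on $\sob$ defines the operator
$L=L_w:=-w^{-1}\dv(A\nabla)$ in $L^2(w)$. Its \emph{Riesz transform} is
$\rz:=\nabla L^{-1/2}$; see Subsection \ref{s2.2}. Our purpose is to simplify the
proof of the main theorem of Yang and Zhang \cite{YZ15} on $\rz$, and to correct
its statement.

Some definitions are needed first. Let
$\Gamma(x):=\{(y,t)\in\rnn:|x-y|<t\}$ and $d\mu(y,t):=w(y)\,dy\,dt/t$. For
$h\in L^2(w)$, a tempered distribution $v$ (scalar or vector valued) and a
Schwartz function $\phi$, put $\phi_t:=t^{-n}\phi(\cdot/t)$,
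\[
Sh(x):=\left[\iint_{\Gamma(x)}|t^2Le^{-t^2L}h(y)|^2\,
\frac{d\mu(y,t)}{w(B(x,t))}\right]^{1/2},\qquad
\phi^*v(x):=\sup_{(y,t)\in\Gamma(x)}|\phi_t*v(y)|.
\]
For $p\in(0,1]$, the \emph{weighted Hardy space} $H^p_w(\rn)$ has the quasi-norm
$\|v\|_{H^p_w}:=\|\psi^*v\|_{L^p(w)}$, where $\psi$ is a Schwartz function with
integral $1$. Any two such $\psi$ give equivalent quasi-norms \cite{ST89}. We
fix one that is real, even and in $C_c^\infty(B(0,1))$.

\begin{defn}[\cite{ZCJY15,YZ15}]\label{d-hardy}
Let $p\in(0,1]$. For $h\in L^2(w)$, set
\[
\|h\|_{H^p_L}:=\|Sh\|_{L^p(w)},\qquad
\|h\|_{H^p_{L,\rm Riesz}}:=\|\rz h\|_{H^p_w}.
\]
The spaces $H^p_L(\rn)$ and $H^p_{L,\rm Riesz}(\rn)$ are obtained by completing
the subspaces of $L^2(w)$ on which these quasi-norms are finite. As in
\cite[Section 4]{YZ15}, they \emph{coincide} if the two subspaces are equal and
the quasi-norms are equivalent there.
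\end{defn}

\begin{defn}[\cite{YZ15}]\label{d-off}
Let $r\in[1,2]$. For linear operators $\{T_t\}_{t>0}$, we write
$T_t\in\cf(L^r-L^2)$ if there are $C,c>0$ such that
\[
\|w^{1/2}T_tf\|_{L^2(F)}\le Ct^{-\frac n2(\frac1r-\frac12)}
e^{-c\dist(E,F)^2/t}\|w^{1/2}f\|_{L^r(E)}
\]
whenever $t>0$, the sets $E,F\subset\rn$ are closed and $f$ is supported in $E$.
\end{defn}

Theorem 1.4 of \cite{YZ15} (we refer throughout to the arXiv version) asserts
that $H^p_L(\rn)$ and $H^p_{L,\rm Riesz}(\rn)$ coincide if $n\ge3$, $q\in[1,2]$,
$w\in A_q(\rn)$, $w^{-1}\in A_{2-2/n}(\rn)$, $tLe^{-tL}\in\cf(L^r-L^2)$ for some
$r\in[1,2)$, and
\begin{equation}\label{range}
q\Big(\frac1r+\frac{q-1}2+\frac1n\Big)^{-1}<p\le1 .
\end{equation}
\emph{In this generality the assertion is false.} We prove it in every case in
which it is true. These cases are determined by the \emph{doubling exponent}
\[
d_w:=\inf\Big\{d>0:\ \sup_{B,\ j\ge0}2^{-jd}\,\frac{w(2^jB)}{w(B)}<\infty\Big\},
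\]
where $B$ runs over all balls. If $w\in A_q(\rn)$, then $d_w\le nq$. In the
remaining cases we obtain a substitute, which uses the following quasi-norm.

\begin{defn}\label{d-atom}
Let $p\in(0,1]$. An \emph{atom} for a ball $B$ of radius $r_B$ is a function
$a\in\sob$ which vanishes outside $B$ and satisfies
\[
\|\nabla a\|_{L^2(w)}+r_B^{-1}\|a\|_{L^2(w)}\le w(B)^{\frac12-\frac1p}.
\]
Let $\ck$ be the closure in $L^2(w)$ of the set of finite sums
$\sum_k\lambda_k\nabla a_k$, where the $a_k$ are atoms and
$\sum_k|\lambda_k|^p\le1$. For a vector field $G\in L^2(w)$, set
$\|G\|_\at:=\inf\{s>0:G\in s\ck\}\in[0,\infty]$.
\end{defn}

Our main result is as follows.

\begin{thm}\label{t-main}
Let $n\ge2$, $q,r\in[1,2]$, $w\in A_q(\rn)$ and $tLe^{-tL}\in\cf(L^r-L^2)$, and
let $p$ satisfy \eqref{range}.

{\rm(i)} There is $C>0$ such that $\|h\|_{H^p_L}\le C\|\rz h\|_{H^p_w}$ for all
$h\in L^2(w)$.

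{\rm(ii)} The spaces $H^p_L(\rn)$ and $H^p_{L,\rm Riesz}(\rn)$ coincide if and
only if
\begin{equation}\label{extra}
p>\frac{d_w}{n+1}.
\end{equation}

{\rm(iii)} Whether or not \eqref{extra} holds, $\|h\|_{H^p_L}$ and
$\|\rz h\|_\at$ are equivalent on $L^2(w)$.
\end{thm}

The next corollary shows that \cite[Theorem 1.4]{YZ15} is correct as stated
exactly when $r\ge\frac{2n}{2n-1}$.

\begin{cor}\label{c-main}
{\rm(i)} Under the hypotheses of Theorem \ref{t-main}, the two spaces coincide
if $q\le3-\frac2r$. This is the case if $q=1$ or $r\ge\frac{2n}{2n-1}$.

{\rm(ii)} Let $n\ge3$, $1\le r<\frac{2n}{2n-1}$,
$1+\frac1n<q<\frac2r-1+\frac2n$, $p=1$, $w(x):=|x|$ and $A:=wI$. Then all the
hypotheses of \cite[Theorem 1.4]{YZ15} hold, but $h:=L^{1/2}[(1-|\cdot|)_+]$
satisfies $\|h\|_{H^1_L}<\infty$ and $\|\rz h\|_{H^1_w}=\infty$. The two
quasi-norms are not even equivalent on the subspace of $L^2(w)$ where both are
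finite.
\end{cor}

\begin{rem}\label{r-main}
(i) In \cite[Section 4]{YZ15}, the bound $\|\rz h\|_{H^p_w}\le C\|h\|_{H^p_L}$
is taken from \cite[Theorem 1.6]{ZCJY15}. As quoted there, that theorem requires
$p>\frac{nq}{n+1}$, which does not follow from \eqref{range}. This is the source
of the error.

(ii) Theorem \ref{t-main} needs neither $n\ge3$ nor $w^{-1}\in A_{2-2/n}(\rn)$.
For $r=2$ its off-diagonal hypothesis always holds.
\end{rem}

To prove Theorem \ref{t-main}, we compare both Hardy quasi-norms with
$\|\cdot\|_\at$. One comparison is part (iii) above. The other does not involve
$L$.

\begin{thm}\label{t-atom}
Let $w\in A_2(\rn)$ and $p\in(0,1]$.

{\rm(i)} There is $C>0$ such that $\|\nabla f\|_\at\le C\|\nabla f\|_{H^p_w}$
for all $f\in W^{1,1}_{\rm loc}(\rn)$ with $\nabla f\in L^2(w)$.

{\rm(ii)} The supremum of $\|\nabla a\|_{H^p_w}$ over all atoms $a$ is finite if
and only if \eqref{extra} holds.
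\end{thm}

The plan of testing $L^{1/2}$ on Hardy--Sobolev atoms comes from \cite{HMM11},
and is also followed in \cite{YZ15,LYYY22}. Our proof is shorter in three
places.

First, Theorem \ref{t-atom}(i) takes the place of \cite[Theorem 1.8]{YZ15}. The
proof there uses the square function estimate on $H^p_w(\rn)$, a tent space
decomposition, a regularization of the atoms and a weighted Sobolev embedding.
We cut the atoms directly out of Lipschitz extensions of $f$. The ideas for this
are known. Inequality \eqref{haj} below is a version of one of Koskela and
Saksman \cite{KS08}, and Lipschitz truncation is as in Acerbi and Fusco
\cite{AF84}. Atomic decompositions of Haj\l asz--Sobolev functions were obtained
by Badr and Dafni \cite{BD10} and, with Lipschitz atoms for all $p\le1$, by
Gallegos, Mourgoglou and Tolsa \cite{GMT23}.

Second, \cite{YZ15} passes to another square function by the theory of
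\cite[Section 4]{HMM11}, which is developed for $L_w$ in \cite{YZ17}. We estimate
$S$ itself, by one application of Minkowski's inequality on a region that is
stable under increasing $t$. Subordination formulas are a familiar tool for such
comparisons; see, for example, \cite{HM09}.

Third, we prove the bound for $\rz$ rather than quote it, and we need no
molecular theory for either Hardy space. We use the stopping time argument of
Coifman, Meyer and Stein \cite{CMS85} (see also Russ \cite{Ru07}), and we cut off
the resulting functions before taking their gradients.

Apart from textbook real analysis and the independence of $H^p_w(\rn)$ of $\psi$,
the two theorems use only the $L^2(w)$ theory of $L$ in Lemma \ref{l-L2}. The
counterexample also uses Gaussian heat kernel bounds.

Section \ref{s2} collects these tools. Section \ref{s3} contains the proof of
Theorem \ref{t-atom}, and Section \ref{s4} those of Theorem \ref{t-main} and
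Corollary \ref{c-main}.

A word on notation. The letters $C,c$ stand for positive constants, independent
of the functions, sets and scales under consideration, which may change at each
occurrence. We write $X\ls Y$ for $X\le CY$, and $X\sim Y$ for $X\ls Y\ls X$. The
norm of $L^2(w)$ is $\|\cdot\|$, and $\|f\|_E:=\|\chi_Ef\|$. For a ball
$B=B(x_B,r_B)$, we put $2^jB:=B(x_B,2^jr_B)$, $U_0(B):=B$ and
$U_j(B):=2^jB\setminus2^{j-1}B$ for $j\ge1$.

\section{Preliminaries}\label{s2}

We list the facts about $w$ and $L$ that we use, and then explain how to sum
estimates.

\subsection{Muckenhoupt weights}\label{s2.1}

A weight $w$ lies in $A_q(\rn)$, $1<q<\infty$, if
$w(B)(\int_Bw^{-1/(q-1)})^{q-1}\ls|B|^q$ for all balls $B$, where
$w(B):=\int_Bw$. It lies in $A_1(\rn)$ if $w(B)/|B|\ls w$ almost everywhere on
each ball $B$. The following facts are standard \cite{Du01}. The classes increase
with $q$. If $w\in A_q(\rn)$, then $w(2^jB)\ls2^{jnq}w(B)$, $w(\rn)=\infty$, and
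the uncentered maximal operator $M_w$ of the measure $w\,dx$ is of weak type
$(1,1)$ for that measure. If $w\in A_2(\rn)$, then the Hardy--Littlewood maximal
operator, and hence each $\phi^*$, is bounded on $L^2(w)$, and the
Cauchy--Schwarz inequality gives
\begin{equation}\label{L1}
\int_B|v|\,dx\ls|B|\,w(B)^{-1/2}\|v\|.
\end{equation}

We use Whitney's partition of unity in the following form.

\begin{lem}\label{l-whitney}
Let $\Omega\subset\rn$ be open with $w(\Omega)<\infty$. There are balls $B_i$ and
a locally finite partition of unity $0\le\varphi_i\in C_c^\infty(\Omega)$ on
$\Omega$, whose supports have bounded overlap, such that
$|\nabla\varphi_i|\ls1/r_{B_i}$, $\sum_iw(B_i)\ls w(\Omega)$ and
\begin{equation}\label{whit}
B\big(y,\dist(y,\Omega^\com)\big)\subset B_i\qquad
\text{for all }y\in\supp\varphi_i .
\end{equation}
\end{lem}

\begin{proof}
Since $\Omega\ne\rn$, it is a union of cubes $Q_i$ with disjoint interiors and
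$\diam Q_i\le\dist(Q_i,\Omega^\com)\le4\diam Q_i$. Take the partition of unity of
\cite[Chapter VI, \S1]{St70}, for which $\supp\varphi_i\subset\frac98Q_i$, and
let $B_i$ be the ball concentric with $Q_i$ of radius $7\diam Q_i$. Then
\eqref{whit} holds, and $w(B_i)\ls w(Q_i)$ by doubling.
\end{proof}

\subsection{$L^2(w)$ theory and off-diagonal estimates for $L_w$}\label{s2.2}

The operator $L$ is injective, maximal accretive and sectorial of angle less
than $\pi/2$. Part (i) below is the Kato square root theorem of Cruz-Uribe and
Rios \cite[Theorem 1.1]{CR15}. Part (ii) is the Gaffney estimate, and part (iii)
comes from McIntosh's functional calculus \cite{M86}. See
\cite[Section 2]{CMR18} for an account of all three.

\begin{lem}\label{l-L2}
Let $w\in A_2(\rn)$.

{\rm(i)} The domain of $L^{1/2}$ is $\sob$, and $\|L^{1/2}f\|\sim\|\nabla f\|$.

{\rm(ii)} The families $e^{-tL}$, $\sqrt t\,\nabla e^{-tL}$ and $tLe^{-tL}$
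belong to $\cf(L^2-L^2)$.

{\rm(iii)} For each $\alpha>0$ there is $c_\alpha>0$ such that, for all
$h\in L^2(w)$,
\[
\int_0^\infty\|(t^2L)^\alpha e^{-t^2L}h\|^2\,\frac{dt}t\ls\|h\|^2,\qquad
h=c_\alpha\int_0^\infty(t^2L)^\alpha e^{-t^2L}h\,\frac{dt}t,
\]
the last integral being an improper integral in $L^2(w)$. The same holds for
$L^*$.
\end{lem}

As $L^{1/2}$ is injective and has dense range, the formula
$\rz L^{1/2}f:=\nabla f$ defines $\rz$ on $L^2(w)$ by continuity, and
\begin{equation}\label{riesz2}
\|\rz h\|\sim\|h\|.
\end{equation}
By \eqref{L1}, $\rz h$ is a limit of gradients in $L^1_{\rm loc}(\rn)$. The
classical Poincar\'e inequality therefore shows that $\rz h=\nabla f$ for some
$f\in W^{1,1}_{\rm loc}(\rn)$.

We also need the usual composition rule.

\begin{lem}\label{l-comp}
If $T_t\in\cf(L^r-L^2)$ and $T_t'\in\cf(L^2-L^2)$, then
$T'_tT_t\in\cf(L^r-L^2)$.
\end{lem}

\begin{proof}
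Let $f,E,F$ be as in Definition \ref{d-off}, and let
$E':=\{x:\dist(x,E)\le\frac12\dist(E,F)\}$. Write
$T'_tT_tf=T'_t(\chi_{E'}T_tf)+T'_t(\chi_{(E')^\com}T_tf)$. For the first term use
the decay of $T'_t$ from $E'$ to $F$ and the global bound for $T_t$. For the
second use the global bound for $T'_t$ and the decay of $T_t$ from $E$ to the
closure of $(E')^\com$.
\end{proof}

\subsection{The square function and a summation lemma}\label{s2.3}

If $|x-y|<t$, then $w(B(x,t))\sim w(B(y,t))$. So Fubini's theorem gives, for
every measurable $E\subset\rn$,
\begin{equation}\label{fub}
\|Sh\|_E^2\sim\iint_{\rnn}|t^2Le^{-t^2L}h(y)|^2\,
\frac{w(E\cap B(y,t))}{w(B(y,t))}\,d\mu(y,t).
\end{equation}
In particular, $S$ is bounded on $L^2(w)$, by Lemma \ref{l-L2}(iii).

\begin{lem}\label{l-sum}
Let $p\in(0,1]$ and let $N$ be one of $\|\cdot\|_{H^p_L}$, $\|\cdot\|_{H^p_w}$
and $\|\cdot\|_\at$. Then $N$ is lower semicontinuous on $L^2(w)$, and
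$N(\sum_kv_k)^p\le\sum_kN(v_k)^p$ for every series that converges in $L^2(w)$.
\end{lem}

\begin{proof}
The inequality is clear for finite sums, so only the semicontinuity needs proof.
For $\|\cdot\|_\at$ it holds because $\ck$ is closed and balanced. The operators
$S$ and $\psi^*$ are sublinear and bounded on $L^2(w)$, hence continuous there.
For these, pass to an almost everywhere convergent subsequence and apply Fatou's
lemma.
\end{proof}

\section{Proof of Theorem \ref{t-atom}}\label{s3}

\begin{proof}[Proof of Theorem \ref{t-atom}{\rm(i)}]
We may assume that $\|\nabla f\|_{H^p_w}<\infty$. Let $\psi^j(x):=x_j\psi(x)$ and
\[
g:=\psi^*(\nabla f)+\sum_{j=1}^n(\psi^j)^*(\partial_jf).
\]
The function $g$ is lower semicontinuous and lies in $L^2(w)$. Since
$\psi^j=(\psi+\psi^j)-\psi$ is a difference of two kernels with integral $1$, we
also have $\|g\|_{L^p(w)}\ls\|\nabla f\|_{H^p_w}$.

The identity $\partial_t\psi_t=-\sum_j\partial_j[(\psi^j)_t]$ shows that
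$u(y,t):=\psi_t*f(y)$ satisfies $|\nabla_{y,t}u|\le g(x)$ on the convex set
$\Gamma(x)$. Hence $\lim_{t\to0}u(x,t)$ exists whenever $g(x)<\infty$. After
changing $f$ on a null set, this limit is $f(x)$. For two such points $x\ne y$,
the point $(\frac{x+y}2,|x-y|)$ lies in $\Gamma(x)\cap\Gamma(y)$ and within
$2|x-y|$ of both vertices. Therefore
\begin{equation}\label{haj}
|f(x)-f(y)|\le2|x-y|\,[g(x)+g(y)].
\end{equation}

For $k\in\zz$, the set $\Omega_k:=\{g>2^k\}$ is open and $w(\Omega_k)<\infty$. By
\eqref{haj} and McShane's extension theorem, the restriction of $f$ to
$\Omega_k^\com$ extends to a $C2^k$-Lipschitz function $f_k$ on $\rn$. The
gradient of a $W^{1,1}_{\rm loc}$ function vanishes almost everywhere on its zero
set, so $\nabla f_k=\nabla f$ almost everywhere on $\Omega_k^\com$. Thus
$|\nabla f_k|\ls|\nabla f|+g$, and $\nabla f_k$ tends almost everywhere to
$\nabla f$ as $k\to\infty$ and to $0$ as $k\to-\infty$. By dominated convergence,
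\[
\nabla f=\sum_{k\in\zz}\nabla b_k\quad\text{in }L^2(w),\qquad
b_k:=f_{k+1}-f_k .
\]

The function $b_k$ is $C2^k$-Lipschitz and vanishes on $\Omega_k^\com$. Let
$B_{k,i}$ and $\varphi_{k,i}$ be given by Lemma \ref{l-whitney} for $\Omega_k$.
By \eqref{whit}, $|b_k|\ls2^kr_{B_{k,i}}$ on $\supp\varphi_{k,i}$, and so
\[
|\nabla(\varphi_{k,i}b_k)|+r_{B_{k,i}}^{-1}|\varphi_{k,i}b_k|
\ls2^k\chi_{\supp\varphi_{k,i}} .
\]
Hence the compactly supported Lipschitz function $\varphi_{k,i}b_k$ is
$C2^kw(B_{k,i})^{1/p}$ times an atom. Moreover,
$\nabla b_k=\sum_i\nabla(\varphi_{k,i}b_k)$ almost everywhere, and also in
$L^2(w)$, since the partial sums are dominated by $C2^k\chi_{\Omega_k}$. Lemma
\ref{l-sum} now gives
\[
\|\nabla f\|_\at^p\ls\sum_k\sum_i2^{kp}w(B_{k,i})\ls\sum_k2^{kp}w(\Omega_k)
\sim\|g\|_{L^p(w)}^p\ls\|\nabla f\|_{H^p_w}^p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-atom}{\rm(ii)}]
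For a ball $B$, set
\[
\Sigma(B):=\sum_{j\ge0}2^{-j(n+1)p}\,\frac{w(2^jB)}{w(B)}.
\]

\emph{Sufficiency.} Let $a$ be an atom for $B$. By \eqref{L1},
$\int|a|\,dx\ls r_B^{n+1}w(B)^{-1/p}$. Let $j\ge2$, $x\in U_j(B)$ and
$(y,t)\in\Gamma(x)$. Then $\psi_t*\nabla a(y)=(\nabla\psi_t)*a(y)$ vanishes unless
$2t\ge\dist(x,B)\ge2^{j-2}r_B$. Hence
\[
\psi^*(\nabla a)(x)\ls(2^jr_B)^{-n-1}\int|a|\,dx\ls2^{-j(n+1)}w(B)^{-1/p}.
\]
By H\"older's inequality,
$\int_{2B}[\psi^*(\nabla a)]^pw\ls w(B)^{1-p/2}\|\nabla a\|^p\le1$. Thus
$\|\nabla a\|_{H^p_w}^p\ls\Sigma(B)$, and $\Sigma(B)$ is bounded uniformly in $B$
if \eqref{extra} holds.

\emph{Necessity.} Consider the atom
$a_B(x):=\frac12w(B)^{-1/p}(r_B-|x-x_B|)_+$. Choose $z$ and $\varepsilon>0$ such
that $\partial_1\psi\ge\varepsilon$ on $B(z,\varepsilon)\subset B(0,1)$. Given
$j\ge0$, let $t:=2^jr_B/\varepsilon$ and $y:=x_B+tz$. Then $(y,t)\in\Gamma(x)$
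for all $x\in2^jB$, and $(y-v)/t\in B(z,\varepsilon)$ for all $v\in B$. So, on
$2^jB$,
\[
\psi^*(\nabla a_B)\ge(\partial_1\psi_t)*a_B(y)\ge\varepsilon t^{-n-1}\int a_B\,dx
\sim2^{-j(n+1)}w(B)^{-1/p}.
\]
The sum $\sum_j2^{-j(n+1)p}\chi_{2^jB}$ is pointwise comparable to its largest
term. Integrating, we get
\begin{equation}\label{lower}
\Sigma(B)\ls\|\nabla a_B\|^p_{H^p_w}.
\end{equation}

If the supremum over atoms is finite, then so is $K:=\sup_B\Sigma(B)>1$. Fix $B$
and let $s_k$ be the sum of the terms of $\Sigma(B)$ with $j\ge k$. The inequality
$\Sigma(2^kB)\le K$ says that $s_k\le K(s_k-s_{k+1})$. Hence
\[
2^{-k(n+1)p}\,\frac{w(2^kB)}{w(B)}\le s_k\le K\Big(1-\frac1K\Big)^k
\qquad\text{for all }k\ge0,
\]
and therefore $d_w<(n+1)p$.
\end{proof}

\section{Proof of Theorem \ref{t-main}}\label{s4}

The next two lemmas are the two halves of Theorem \ref{t-main}(iii).

\begin{lem}\label{l-reverse}
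Under the hypotheses of Theorem \ref{t-main}, $\|h\|_{H^p_L}\ls\|\rz h\|_\at$ for
all $h\in L^2(w)$.
\end{lem}

\begin{proof}
If finite sums $\sum_k\lambda_k\nabla a_k$ tend to $\rz h$ in $L^2(w)$, then the
sums $\sum_k\lambda_kL^{1/2}a_k$ tend to $h$, by \eqref{riesz2}. By Lemma
\ref{l-sum}, it is therefore enough to prove that $\|Sh\|_{L^p(w)}\ls1$ when
$h=L^{1/2}a$ and $a$ is an atom for a ball $B$. Put
$\theta:=1+n(\frac1r-\frac12)$ and $m:=w(B)^{\frac12-\frac1p}$. We claim that
\begin{equation}\label{annuli}
\|Sh\|_{U_j(B)}\ls2^{-j\theta}m\qquad\text{for all }j\ge0 .
\end{equation}
Condition \eqref{range} says precisely that $nq(1-\frac p2)<p\theta$. So the
claim and H\"older's inequality give
\[
\|Sh\|^p_{L^p(w)}\le\sum_{j\ge0}w(2^jB)^{1-\frac p2}\|Sh\|_{U_j(B)}^p
\ls\sum_{j\ge0}2^{j[nq(1-\frac p2)-p\theta]}\ls1 .
\]

For $j\le1$, \eqref{annuli} follows from $\|Sh\|\ls\|h\|\sim\|\nabla a\|$. Let
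$j\ge2$, $R:=2^{j-1}r_B$ and
\[
W:=\{(y,t)\in\rnn:\ |y-x_B|+t\ge R\},\qquad V(y,t):=t^3L^2e^{-t^2L}a(y).
\]
Lemma \ref{l-L2}(iii) with $\alpha=\frac12$ gives
$h=c_{1/2}\int_0^\infty Le^{-s^2L}a\,ds$. Applying $t^2Le^{-t^2L}$ and replacing
$s$ by $ts$, we find that
\[
t^2Le^{-t^2L}h=c_{1/2}\int_0^\infty V\big(\cdot,t\sqrt{1+s^2}\big)\,
\frac{ds}{(1+s^2)^{3/2}} .
\]
The set $W$ contains $\Gamma(x)$ for every $x\in U_j(B)$. It is stable under
increasing $t$, and $\mu$ is invariant under dilations in $t$. Hence \eqref{fub}
and Minkowski's inequality yield
\begin{equation}\label{mink}
\|Sh\|_{U_j(B)}\ls\|t^2Le^{-t^2L}h\|_{L^2(W,\mu)}\ls\|V\|_{L^2(W,\mu)}.
\end{equation}

By Lemmas \ref{l-L2}(ii) and \ref{l-comp},
$(tL)^2e^{-tL}=4(\frac t2Le^{-tL/2})^2\in\cf(L^r-L^2)$. H\"older's inequality gives
$\|w^{1/2}a\|_{L^r}\le|B|^{\frac1r-\frac12}\|a\|\ls r_B^\theta m$. The slice $W_t$
of $W$ at height $t$ has distance at least $R/4$ from $B$ when $t\le R/4$, while
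$e^{-cR^2/t^2}\sim1$ when $t>R/4$. Thus, for all $t>0$,
\[
\|V(\cdot,t)\|_{W_t}\ls(r_B/t)^\theta e^{-cR^2/t^2}m .
\]
Squaring and integrating against $dt/t$, we obtain
$\|V\|_{L^2(W,\mu)}\ls(r_B/R)^\theta m$. Together with \eqref{mink}, this proves
\eqref{annuli}.
\end{proof}

\begin{lem}\label{l-direct}
Let $w\in A_2(\rn)$ and $p\in(0,1]$. Then $\|\rz h\|_\at\ls\|h\|_{H^p_L}$ for all
$h\in L^2(w)$.
\end{lem}

\begin{proof}
By duality with the quadratic estimate for $L^*$ with $\alpha=\frac12$, the
operator
\[
\Pi H:=\int_0^\infty L^{1/2}e^{-t^2L}H(\cdot,t)\,dt
\]
is bounded from $L^2(\mu)$ to $L^2(w)$.

\emph{Step 1.} We show that, if $H\in L^2(\mu)$ vanishes outside
$B\times(0,r_B]$, then
\begin{equation}\label{box}
\|\rz\Pi H\|_\at^p\ls w(B)^{1-\frac p2}\|H\|_{L^2(\mu)}^p .
\end{equation}
Let $u:=\int_0^{r_B}e^{-t^2L}H(\cdot,t)\,dt$. By the Cauchy--Schwarz inequality,
this integral converges absolutely in $L^2(w)$ and $\|u\|\ls r_B\|H\|_{L^2(\mu)}$.
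Its truncations $u_\delta$ to $t>\delta$ satisfy
$L^{1/2}u_\delta=\Pi(\chi_{\{t>\delta\}}H)\to\Pi H$ as $\delta\to0$. By Lemma
\ref{l-L2}(i), $u_\delta\to u$ in $\sob$, $\nabla u=\rz\Pi H$ and
$\|\nabla u\|\ls\|H\|_{L^2(\mu)}$. For $j\ge2$, Lemma \ref{l-L2}(ii) gives
\[
\|\nabla u\|_{U_j(B)}+r_B^{-1}\|u\|_{U_j(B)}
\ls\int_0^{r_B}e^{-c4^jr_B^2/t^2}\|H(\cdot,t)\|\,\frac{dt}t
\ls e^{-c4^j}\|H\|_{L^2(\mu)} .
\]
The final bound also holds for $j\le1$, by the global estimates.

Take a smooth partition of unity $\{\eta_j\}_{j\ge0}$ on $\rn$ such that $\eta_j$
vanishes outside $U_j(B)\cup U_{j+1}(B)$ and $|\nabla\eta_j|\ls1/r_B$. Then
$\nabla u=\sum_j\nabla(\eta_ju)$ in $L^2(w)$, and $\eta_ju$ is
\[
Ce^{-c4^j}w(2^{j+1}B)^{\frac1p-\frac12}\|H\|_{L^2(\mu)}
\]
times an atom for $2^{j+1}B$. Now \eqref{box} follows from Lemma \ref{l-sum} and
doubling.

\emph{Step 2.} Assume that $Sh\in L^p(w)$, and let $F(y,t):=t^2Le^{-t^2L}h(y)$. By
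Lemma \ref{l-L2}(iii) with $\alpha=1$ and $\alpha=\frac32$, we have
$F\in L^2(\mu)$ and $h=2^{3/2}c_{3/2}\Pi F$. For $k\in\zz$, put $O_k:=\{Sh>2^k\}$,
\[
T_k:=\big\{(y,t):\ w(O_k\cap B(y,t))>\tfrac12w(B(y,t))\big\},\qquad
\Omega_k:=\bigcup_{(y,t)\in T_k}B(y,t).
\]
Since $M_w\chi_{O_k}>\frac12$ on the open set $\Omega_k$, we have
$w(\Omega_k)\ls w(O_k)<\infty$. The sets $T_k$ decrease, and their intersection is
empty because $w(O_k)\to0$ as $k\to\infty$. If $(y,t)$ lies in no $T_k$, then
$E:=\{Sh=0\}$ carries at least half of the $w$-measure of $B(y,t)$. So \eqref{fub}
shows that $F=0$ almost everywhere outside $\bigcup_kT_k$. With $B_{k,i}$ and
$\varphi_{k,i}$ given by Lemma \ref{l-whitney} for $\Omega_k$, it follows that
\[
F=\sum_{k,i}F_{k,i}\quad\text{in }L^2(\mu),\qquad
F_{k,i}(y,t):=\varphi_{k,i}(y)\,\chi_{T_k\setminus T_{k+1}}(y,t)\,F(y,t).
\]

Suppose that $F_{k,i}(y,t)\ne0$. Then $B(y,t)\subset\Omega_k$, so
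$B(y,t)\subset B_{k,i}$ by \eqref{whit}. In particular, Step 1 applies to $F_{k,i}$
and $B_{k,i}$. Since $(y,t)\notin T_{k+1}$, the set $B_{k,i}\setminus O_{k+1}$
carries at least half of the $w$-measure of $B(y,t)$. Hence, by \eqref{fub},
\[
\|F_{k,i}\|^2_{L^2(\mu)}\ls\|Sh\|^2_{B_{k,i}\setminus O_{k+1}}\ls4^kw(B_{k,i}).
\]
Lemma \ref{l-sum} and \eqref{box} now give
\[
\|\rz h\|_\at^p\ls\sum_{k,i}2^{kp}w(B_{k,i})\ls\sum_k2^{kp}w(O_k)
\sim\|Sh\|_{L^p(w)}^p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
Lemmas \ref{l-reverse} and \ref{l-direct} give (iii). Since $\rz h$ is the gradient
of a $W^{1,1}_{\rm loc}$ function, (i) follows from (iii) and Theorem
\ref{t-atom}(i).

If \eqref{extra} holds, then $\ck$ is bounded in $H^p_w(\rn)$, by Theorem
\ref{t-atom}(ii) and Lemma \ref{l-sum}. Hence
$\|\rz h\|_{H^p_w}\ls\|\rz h\|_\at\ls\|h\|_{H^p_L}$, and by (i) the spaces
coincide. Conversely, if they coincide, then Lemma \ref{l-reverse} gives
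$\|\nabla a\|_{H^p_w}\ls\|L^{1/2}a\|_{H^p_L}\ls1$ for every atom $a$. By Theorem
\ref{t-atom}(ii), \eqref{extra} holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-main}]
(i) If $q\le3-\frac2r$, then $\frac1r+\frac{q-1}2\le1$. So \eqref{range} gives
$p>\frac{nq}{n+1}\ge\frac{d_w}{n+1}$, and Theorem \ref{t-main}(ii) applies. The
condition $q\le3-\frac2r$ is clear for $q=1$. In general, \eqref{range} forces
$q<\frac2r-1+\frac2n$, and $\frac2r-1+\frac2n\le3-\frac2r$ when
$r\ge\frac{2n}{2n-1}$.

(ii) We have $q<2$, and $|x|\in A_q(\rn)$ because $q>1+\frac1n$. Also
$|x|^{-1}\in A_1(\rn)\subset A_{2-2/n}(\rn)$. The upper bound on $q$ is
\eqref{range} with $p=1$.

Next we check the off-diagonal hypothesis. For $w\in A_2(\rn)$ and real symmetric
$A$, it is known \cite[Theorem 1]{CR14} that
$e^{-tL}f(x)=\int k_t(x,y)f(y)w(y)\,dy$, where
\[
|k_t(x,y)|\ls\big[w(B(x,\sqrt t))\,w(B(y,\sqrt t))\big]^{-1/2}e^{-c|x-y|^2/t}.
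\]
By doubling, $\int e^{-c|x-y|^2/t}w(B(x,\sqrt t))^{-1}w(x)\,dx\ls1$. Since our $w$
is convex, $w(B(y,\sqrt t))\ge|B(y,\sqrt t)|\,w(y)$. Hence, for closed sets $E,F$
and $y\in E\setminus\{0\}$,
\[
\|k_t(\cdot,y)\|_F\ls t^{-n/4}w(y)^{-1/2}e^{-c\dist(E,F)^2/t}.
\]
Minkowski's inequality shows that $e^{-tL}\in\cf(L^1-L^2)$. By Lemmas
\ref{l-L2}(ii) and \ref{l-comp}, $tLe^{-tL}\in\cf(L^1-L^2)$. Riesz--Thorin
interpolation with Lemma \ref{l-L2}(ii) then gives $tLe^{-tL}\in\cf(L^r-L^2)$. So
all the hypotheses hold.

Let $a_R:=a_{B(0,R)}$ be the atoms of Section \ref{s3}, with $p=1$. The function
$h$ is a multiple of $L^{1/2}a_1$, so $\|h\|_{H^1_L}<\infty$ by Lemma
\ref{l-reverse}. On the other hand, $w(B(0,R))=R^{n+1}w(B(0,1))$. Thus every term
of $\Sigma(B(0,1))$ equals $1$, and \eqref{lower} gives
$\|\nabla a_1\|_{H^1_w}=\infty$. That is, $\|\rz h\|_{H^1_w}=\infty$.

Finally, let $f_R:=a_1-a_R$. Lemma \ref{l-reverse} gives
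$\|L^{1/2}f_R\|_{H^1_L}\ls1$, uniformly in $R$. Since $a_R=R^{-n}a_1(\cdot/R)$, the
compactly supported function $f_R$ has Lebesgue integral $0$. By the mean value
theorem, $\psi^*(\nabla f_R)(x)=O(|x|^{-n-2})$ as $|x|\to\infty$, and so
$\nabla f_R\in H^1_w(\rn)$. But $\nabla f_R\to\nabla a_1$ in $L^2(w)$ as
$R\to\infty$, and therefore $\|\nabla f_R\|_{H^1_w}\to\infty$ by Lemma
\ref{l-sum}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF84} E. Acerbi and N. Fusco, Semicontinuity problems in the calculus of
variations, Arch. Rational Mech. Anal. 86 (1984), 125--145.

\bibitem{AE23} P. Auscher and M. Egert, Boundary Value Problems and Hardy Spaces
for Elliptic Systems with Block Structure, Birkh\"auser, 2023; arXiv:2012.02448.

\bibitem{BD10} N. Badr and G. Dafni, An atomic decomposition of the Haj\l asz
Sobolev space $M^1_1$ on manifolds, J. Funct. Anal. 259 (2010), 1380--1420.

\bibitem{CMS85} R. R. Coifman, Y. Meyer and E. M. Stein, Some new function spaces
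and their applications to harmonic analysis, J. Funct. Anal. 62 (1985), 304--335.

\bibitem{CMR18} D. Cruz-Uribe, J. M. Martell and C. Rios, On the Kato problem and
extensions for degenerate elliptic operators, Anal. PDE 11 (2018), 609--660.

\bibitem{CR14} D. Cruz-Uribe and C. Rios, Corrigendum to ``Gaussian bounds for
degenerate parabolic equations'', J. Funct. Anal. 267 (2014), 3507--3513.

\bibitem{CR15} D. Cruz-Uribe and C. Rios, The Kato problem for operators with
weighted ellipticity, Trans. Amer. Math. Soc. 367 (2015), 4727--4756.

\bibitem{Du01} J. Duoandikoetxea, Fourier Analysis, Amer. Math. Soc., 2001.

\bibitem{FKS82} E. B. Fabes, C. E. Kenig and R. P. Serapioni, The local regularity
of solutions of degenerate elliptic equations, Comm. Partial Differential
Equations 7 (1982), 77--116.

\bibitem{FS72} C. Fefferman and E. M. Stein, $H^p$ spaces of several variables,
Acta Math. 129 (1972), 137--193.

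\bibitem{GMT23} J. M. Gallegos, M. Mourgoglou and X. Tolsa, Extrapolation of
solvability of the regularity and the Poisson regularity problems in rough
domains, arXiv:2306.06185.

\bibitem{HM09} S. Hofmann and S. Mayboroda, Hardy and BMO spaces associated to
divergence form elliptic operators, Math. Ann. 344 (2009), 37--116.

\bibitem{HMM11} S. Hofmann, S. Mayboroda and A. McIntosh, Second order elliptic
operators with complex bounded measurable coefficients in $L^p$, Sobolev and Hardy
spaces, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 44 (2011), 723--800.

\bibitem{KS08} P. Koskela and E. Saksman, Pointwise characterizations of
Hardy--Sobolev functions, Math. Res. Lett. 15 (2008), 727--744.

\bibitem{LYYY22} X. Lin, D. Yang, S. Yang and W. Yuan, Maximal function and Riesz
transform characterizations of Hardy spaces associated with homogeneous higher
order elliptic operators and ball quasi-Banach function spaces, arXiv:2207.03660.

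\bibitem{M86} A. McIntosh, Operators which have an $H_\infty$ functional calculus,
Proc. Centre Math. Anal. Austral. Nat. Univ. 14 (1986), 210--231.

\bibitem{Ru07} E. Russ, The atomic decomposition for tent spaces on spaces of
homogeneous type, Proc. Centre Math. Appl. Austral. Nat. Univ. 42 (2007),
125--135.

\bibitem{St70} E. M. Stein, Singular Integrals and Differentiability Properties of
Functions, Princeton Univ. Press, 1970.

\bibitem{SW60} E. M. Stein and G. Weiss, On the theory of harmonic functions of
several variables. I, Acta Math. 103 (1960), 25--62.

\bibitem{ST89} J.-O. Str\"omberg and A. Torchinsky, Weighted Hardy Spaces, Lecture
Notes in Math. 1381, Springer, 1989.

\bibitem{YZ15} D. Yang and J. Zhang, Riesz transform characterizations of Hardy
spaces associated to degenerate elliptic operators, arXiv:1509.05479 (2015).

\bibitem{YZ17} D. Yang and J. Zhang, Weighted $L^p$ estimates of Kato square roots
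associated to degenerate elliptic operators, Publ. Mat. 61 (2017), 395--444.

\bibitem{ZCJY15} J. Zhang, J. Cao, R. Jiang and D. Yang, Non-tangential maximal
function characterizations of Hardy spaces associated with degenerate elliptic
operators, Canad. J. Math. 67 (2015), 1161--1200.

\end{thebibliography}

\end{document}
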